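\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{convention}[theorem]{Convention}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Rel}{\operatorname{Rel}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\eps}{\varepsilon}

\title{Fat points on residual subsets of complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\keywords{fat points, Hilbert function, linkage, separators}
\subjclass{13D40, 14M06, 14N05}

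\begin{abstract}
Delete a finite set $Y$ from a general complete intersection of large
degrees through $Y$, and call the remaining set $X$. We compute the
Hilbert function of the fat point scheme $mX$ in two situations. In
$\pr^2$, with $Y$ general, we treat every multiplicity $m$ and all types
$(a,b)$ outside a strip, which is empty when $|Y|\le 2$. In $\pr^n$, with
$Y$ arbitrary, we treat $m=2$. As consequences we find the lowest level
separator degree of a general fat complete intersection in the plane, and
we answer a question of Geramita, Migliore, and Sabourin for an infinite
class of Hilbert functions.
\end{abstract}
\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic zero, and let
$R=k[x_0,\ldots,x_n]$. For a finite set $X\subseteq\pr^n$, the fat point
scheme $mX$ is defined by $\bigcap_{P\in X}I_P^m$. There are few supports
for which its Hilbert function $H_{mX}$ is known at arbitrary
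multiplicity. Complete intersections $W$ are among them, because
$I_{mW}=I_W^m$ by \cite[Appendix 6, Lemma 5]{ZS}. This equality usually
fails once a single point is deleted from $W$.

Guardo and Van Tuyl \cite{GV1,GV2} studied fat points on a complete
intersection minus a point, and obtained their Hilbert functions in
special cases. With Marino \cite{GMV}, they introduced separators of fat
points, which record what happens when a multiplicity drops by one. For
$mW$ they found the separator degrees for the first drop, from $m$ to
$m-1$. Deleting the point requires all $m$ drops.

A related problem is due to Geramita, Migliore, and Sabourin \cite{GMS}.
They showed that the double point schemes in $\pr^2$ whose support has a
given Hilbert function $h$ have a largest Hilbert function $h^{\max}$,
and they asked what it is. For generic $h$ the answer is the planar case
of the Alexander--Hirschowitz theorem \cite{AH}. Supports with nine
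points are treated in \cite{GHM}.

We approach both problems through linkage. Write $N(e)=\dim_kR_e$ and
$c_+=\max\{c,0\}$. For $S\subseteq Y$, let $Y+S$ be the scheme with
double points on $S$ and simple points on $Y\setminus S$.

\begin{theorem}\label{intro}
Let $m\ge2$ and $a_1\le\cdots\le a_n$. Let $Y\subseteq\pr^n$ be a set of
$y$ points such that $mY$ imposes independent conditions in degree $a_1$.
Let $W$ be a general complete intersection of type $(a_1,\ldots,a_n)$
through $Y$. Put $X=W\setminus Y$ and $D(d)=H_{mW}(d)-H_{mX}(d)$ for
$d\ge0$.
\begin{enumerate}
\item[(a)] \emph{[Theorem \ref{equal}]} If $n=2$, $Y$ is general, and the
type is $(a,a)$, then
\[D(d)=\left(y\binom{m+1}{2}-mN\big((m+1)a-3-d\big)\right)_+.\]
\item[(b)] \emph{[Theorem \ref{unequal}]} If $n=2$, $Y$ is general, and
the type is $(a,b)$ with $2(b-a)^2\ge y$, then
\[D(d)=\sum_{i=0}^{m-1}\Big(y(i+1)-N\big((m-i)a+(i+1)b-3-d\big)\Big)_+.\]
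\item[(c)] \emph{[Theorem \ref{double}]} If $m=2$, then for any $n$ and
any $Y$,
\[D(d)=\max_{S\subseteq Y}\Big\{ny+|S|-\sum_{i=1}^nH_{Y+S}(e_i)\Big\},\]
where $e_i=a_i+a_1+\cdots+a_n-n-1-d$.
\end{enumerate}
\end{theorem}

For $y=1$, parts (a) and (b) give the Hilbert function for a general
complete intersection of any type $(a,b)$ minus a point, at every
multiplicity $2\le m\le a+1$. We know of no earlier formula of this
scope. The results fall short of a full solution to either problem above.
We do not treat special complete intersections, multiplicities that are
large compared with $a$, or the strip $0<b-a<\sqrt{y/2}$ when $m\ge3$.
We determine $h^{\max}$ only for the class in Theorem \ref{hmax}.

Section 2 contains the background. In Section 3 we express $D(d)$ as the
corank of a matrix that depends only on local data along $Y$. Section 4
contains the main new step: as the local equations of $W$ vary, the dual
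of a planar fat point degenerates to a sum of $m$ curvilinear pieces of
nearly equal length. Sections 5 and 6 prove Theorem \ref{intro}, and
Section 7 applies it to $h^{\max}$.

\section{Preliminaries and notation}

All finite schemes will lie in the chart $x_0\ne0$, and we identify $R_d$
with the polynomials of degree at most $d$ in $x_1,\ldots,x_n$. Both $N$
and all Hilbert functions vanish in negative degrees. The local ring at
$P$ is $(\OO_P,\mm_P)$.

A {\it relation of degree $d$} on a finite scheme $Z$ is a linear
functional on $\bigoplus_P\OO_{Z,P}$ that vanishes on $R_d$. The space
$\Rel_d(Z)$ of these relations is dual to the local cohomology group
$H^1_{R_+}(R/I_Z)_d$, and
\begin{equation}\label{reldim}
\dim_k\Rel_d(Z)=\deg Z-H_Z(d).
\end{equation}

Let $W$ be a reduced complete intersection of forms $f_1,\ldots,f_n$ of
degrees $a_1,\ldots,a_n$, and let $J=\det(\partial f_i/\partial
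x_j)_{1\le i,j\le n}$. The $f_i$ are local coordinates at each $P\in W$.
For $\beta\in\N^n$ and $u\in\OO_P$, let $\eta_{P,\beta}(u)$ be the
coefficient of $f^\beta$ in the expansion of $u$. Let $W_\beta$ be the
scheme defined by $f_1^{\beta_1+1},\ldots,f_n^{\beta_n+1}$, and set
\[e_\beta=\sum_{i=1}^n(\beta_i+1)a_i-n-1-d.\]
We use the following form of the Cayley--Bacharach theorem.

\begin{lemma}\label{CB}
The elements of $\Rel_d(W_\beta)$ are exactly the functionals
\[u\longmapsto\sum_{P\in W}\eta_{P,\beta}(hu/J)
\quad\text{with } h\in R_{e_\beta}.\]
\end{lemma}

\begin{proof}
The summands are the local residues of
$hu\,dx/\prod f_i^{\beta_i+1}$. By the global residue theorem these
functionals are relations, and by local duality they form a space of
dimension $H_{W_\beta}(e_\beta)$; see \cite[Chapter 5]{GH}. The symmetry
of the Hilbert function of a complete intersection makes this number
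equal to $\deg W_\beta-H_{W_\beta}(d)$.
\end{proof}

The next lemma is the standard Wronskian argument for curvilinear
schemes; compare \cite{CM}.

\begin{lemma}\label{wronski}
Given positive integers $y,E,m$, there is a set $Y$ of $y$ points, with
local coordinates $t,w_2,\ldots,w_n$ at each point, such that
\[R_e\longrightarrow\bigoplus_{P\in Y}\OO_P/(t^{\rho_P},w_2,\ldots,w_n)\]
has maximal rank for all $e\le E$ and all $0\le\rho_P\le m$.
\end{lemma}

\begin{proof}
Restriction to the curve $x_j=x_1^{(E+1)^{j-1}}$, $2\le j\le n$, embeds
$R_E$ in $k[x_1]$. We choose the points on this curve, take its equations
as the $w_j$, and put $t=x_1-x_1(P)$. A nonzero finite dimensional space
$V\subseteq k[x_1]$ has nonzero Wronskian, so its vanishing orders at a
general point are $0,\ldots,\dim V-1$. Choose each point general for the
finitely many spaces $V$ cut out by conditions at the earlier points.
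\end{proof}

\section{Deleting fat points from a complete intersection}

In this section we reduce the computation of $H_{mX}$ to a question about
local coordinates at the deleted points.

\begin{convention}\label{conv}
Fix $m\ge2$ and $a_1\le\cdots\le a_n$. Let $Y$ be a set of $y\ge1$ points
such that $mY$ imposes independent conditions in degree $a_1$. Let $W$ be
defined by general forms $f_i\in(I_Y)_{a_i}$, and put $X=W\setminus Y$.
\end{convention}

A {\it frame} at $P$ is a system of local coordinates at $P$, taken
modulo $\mm_P^m$.

\begin{lemma}\label{frames}
The scheme $W$ is a reduced complete intersection, and the frames that
$(f_1,\ldots,f_n)$ defines at the points of $Y$ form a general collection
of frames.
\end{lemma}

\begin{proof}
Each map $(I_Y)_{a_i}\to\bigoplus_{P\in Y}\mm_P/\mm_P^m$ is surjective.
This proves the second claim and shows that $W$ is reduced along $Y$.
For $P\in Y$, choose $F\in R_{a_1}$ that is singular at the other points
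of $Y$ and has $(\partial F/\partial x_1)(P)\ne0$. Then
$\partial F/\partial x_1$ separates $P$ from the rest of $Y$. Thus $Y$
imposes independent conditions in degree $a_1-1$, and $I_Y$ is generated
in degrees at most $a_1$. Bertini's theorem now applies away from $Y$.
It also shows that $W$ misses $x_0=0$.
\end{proof}

\begin{lemma}\label{sum}
For every $d$, we have
$\Rel_d(mW)=\sum_{|\beta|=m-1}\Rel_d(W_\beta)$.
\end{lemma}

\begin{proof}
In the polynomial ring $B=k[f_1,\ldots,f_n]$, the ideals
$Q_\beta=(f_1^{\beta_1+1},\ldots,f_n^{\beta_n+1})$ with $|\beta|=m-1$
intersect in $(f_1,\ldots,f_n)^m$. Since $R$ is flat over $B$, we obtain
an exact sequence
\[0\to R/I_W^m\to\bigoplus_{|\beta|=m-1}R/I_{W_\beta}\to C\otimes_BR\to0,\]
where $C$ is a graded $B$-module of finite length. The last term is
filtered by shifts of $R/I_W$, so $H^0_{R_+}(C\otimes_BR)=0$. The first
map is therefore injective on $H^1_{R_+}$. Now dualize, and use
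$I_W^m=I_{mW}$.
\end{proof}

Let $\Omega_P$ be the $\OO_P$-module
$\operatorname{Hom}_k(\OO_P/\mm_P^m,k)$. Its socle is spanned by the
evaluation $\delta_P$. For $|\beta|=m-1$, the element
$\eta_{P,\beta}\in\Omega_P$ depends only on the frame at $P$. Hence any
collection of frames along $Y$ defines a map
\[\Phi_d:\bigoplus_{|\beta|=m-1}R_{e_\beta}\longrightarrow
\bigoplus_{P\in Y}\Omega_P,\qquad
(h_\beta)\longmapsto\Big(\sum_\beta h_\beta\,\eta_{P,\beta}\Big)_{P\in Y}.\]

\begin{theorem}\label{corank}
With the notation of Convention \ref{conv},
\[H_{mW}(d)-H_{mX}(d)=\dim_k\coker\Phi_d.\]
If $Y=\{P\}$, then $(I_{mX})_d$ contains a form that does not vanish at
$P$ if and only if $\delta_P$ is not in the image of $\Phi_d$.
\end{theorem}

\begin{proof}
The space $\Rel_d(mX)$ is the kernel of the projection
$\Rel_d(mW)\to\bigoplus_{P\in Y}\Omega_P$. By Lemmas \ref{CB} and
\ref{sum}, the image of this projection is the image of $\Phi_d$
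multiplied by the unit $J^{-1}$. The formula follows from
\eqref{reldim}.

If $Y=\{P\}$, then all of $(I_{mX})_d$ vanishes at $P$ exactly when some
relation on $mW$ has component $\delta_P$ at $P$. Since $J$ acts on
$\delta_P$ by a nonzero scalar, the second claim follows.
\end{proof}

\section{Degenerating the dual of a fat point}

In this section and the next, $n=2$. We write $f,g$ for $f_1,f_2$ and
$a,b$ for their degrees. Let
\[\Omega=(f,g)^{m-1}/(f^m,g^m)\subseteq k[[f,g]]/(f^m,g^m).\]
Given a frame at $P$, we identify $\Omega$ with $\Omega_P$ by sending
$\omega$ to the functional that takes $u$ to the coefficient of
$f^{m-1}g^{m-1}$ in $\omega u$. Then $\delta_P=f^{m-1}g^{m-1}$. For
$\beta=(m-1-i,i)$, the element $\eta_{P,\beta}$ and the integer $e_\beta$
become
\[\eta_i=f^ig^{m-1-i},\qquad e_i=(m-i)a+(i+1)b-3-d
\qquad(0\le i\le m-1).\]

\begin{definition}\label{adm}
A vector $(r_0,\ldots,r_{m-1})$ of integers between $0$ and $m$ is
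{\it admissible} if there is a $v\in(f,g)\setminus(f,g)^2$ such that
\begin{enumerate}
\item[(i)] the elements $v^p\eta_i$ with $0\le p<r_i$ form a basis of
$\Omega$, and
\item[(ii)] for $p\ge r_i$, the element $v^p\eta_i$ is a combination of
basis elements $v^{p'}\eta_{i'}$ with $p'<p$.
\end{enumerate}
\end{definition}

Interchanging $f$ and $g$ shows that the reverse of an admissible vector
is admissible. The vector $(1,2,\ldots,m)$ is admissible with $v=g$.
A quadratic term in $v$ evens out these lengths.

\begin{lemma}\label{basis}
Put $r_i=(m+1)/2$ if $m$ is odd. If $m$ is even, put $r_i=m/2+1$ for even
$i$ and $r_i=m/2$ for odd $i$. This vector is admissible with $v=f+g^2$.
Moreover, $f^{m-1}g^{m-1}$ is a scalar multiple of a basis element
$v^p\eta_i$ with $p=\lfloor m/2\rfloor$.
\end{lemma}

\begin{proof}
Give $f$ weight $2$ and $g$ weight $1$. The weights in $\Omega$ are
$m-1+c$ for $0\le c\le2m-2$. Fix $c$ and put $l_0=(c-m+1)_+$. The
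monomials of $\Omega$ of weight $m-1+c$ are
\[f^{c-l}g^{m-1-c+2l},\qquad l_0\le l\le\lfloor c/2\rfloor.\]
Let $\nu$ be their number. The element $v^p\eta_i$ has this weight when
$i+2p=c$, and its coefficient on the monomial indexed by $l$ is
$\binom{p}{l-p}$.

Put $p_0=\lceil l_0/2\rceil$. We claim that the proposed basis elements
of this weight are those with $p_0\le p<p_0+\nu$. If $c\le m-1$, they are
given by $0\le p\le\lfloor c/2\rfloor$, as claimed. If $c\ge m$, they are
given by $p_0\le p<r$, where $r$ is the common value of the $r_i$ with
$i\equiv c\pmod 2$. For each parity of $m$ and $c$, one has
\[r-p_0=m-\lceil c/2\rceil=\nu.\]
No proposed basis element has $i+2p>2m-2$. For (i), it therefore suffices
to prove that
\begin{equation}\label{det}
\det\left[\binom{p}{l-p}\right]_{p_0\le p<p_0+\nu,\ l_0\le l<l_0+\nu}\ne0.
\end{equation}

The entry $\binom{p}{l-p}$ counts lattice paths from $(-p,0)$ to $(0,l)$
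with steps $(1,1)$ and $(1,2)$. A path that starts earlier lies above a
later one when the later one starts, and the two cannot change order
without sharing a vertex. By the Lindstr\"om--Gessel--Viennot lemma
\cite{GeV}, the determinant counts the families of vertex-disjoint paths
joining $(-p_0-j,0)$ to $(0,l_0+j)$ for $0\le j<\nu$.

Each of these paths has $l_0-p_0$ steps $(1,2)$, and
$0\le l_0-p_0\le p_0$. Place those steps last in every path. Paths $j$ and
$j'$ then differ in height by $j-j'$ wherever both are defined. This gives
one disjoint family, and proves \eqref{det}.

For (ii), suppose that $v^{p'}\eta_{i'}$ is a basis element with the same
weight as $v^p\eta_i$. Then $i'\equiv i\pmod2$, so
$p'<r_{i'}=r_i\le p$. The last assertion is the case $c=2m-2$, in which
$\nu=1$ and $p_0=\lfloor m/2\rfloor$.
\end{proof}

\begin{lemma}\label{degen}
Assign to each of $y$ points an admissible vector
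$(r^P_0,\ldots,r^P_{m-1})$. If the points and their frames are general,
then
\[\rk\Phi_d\ge\sum_{i=0}^{m-1}\min\Big\{N(e_i),\ \sum_Pr_i^P\Big\}.\]
\end{lemma}

\begin{proof}
The points and frames vary in an irreducible variety, so one example
suffices. Take points and coordinates $t,w$ as in Lemma \ref{wronski},
with $E\ge\max e_i$. At a point $P$, let $v$ be as in Definition
\ref{adm}, and complete it to coordinates $v,u$ of $k[[f,g]]$. For
$\eps\in k^*$, define a frame at $P$ by
\[t=\eps v,\qquad w=\eps^mu.\]
Write a polynomial $h$ as $\sum_pc_p(h)t^p+w\widetilde h(t,w)$. In
$\Omega$ we then have
\[h\eta_i=\sum_pc_p(h)\,\eps^pv^p\eta_i
+\eps^mu\,\widetilde h(\eps v,\eps^mu)\,\eta_i.\]

Apply the linear automorphism of $\Omega$ that multiplies each basis
element $v^p\eta_i$ by $\eps^{-p}$. The result is polynomial in $\eps$.
At $\eps=0$, the terms with $p\ge r_i^P$ vanish by (ii), and the last
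term vanishes because all basis exponents are less than $m$. What remains
is $\sum_{p<r_i^P}c_p(h)v^p\eta_i$.

Thus the rescaled map $\Phi_d$ specializes to the direct sum over $i$ of
the restriction maps
\[R_{e_i}\longrightarrow\bigoplus_P\OO_P/(t^{r_i^P},w).\]
These have maximal rank by Lemma \ref{wronski}. Rank cannot increase
under specialization, so a general $\eps$ gives the required example.
\end{proof}

\section{Hilbert functions and separators in $\pr^2$}

We now prove parts (a) and (b) of Theorem \ref{intro}. The Hilbert
function of $mW$ is read from the resolution
\begin{multline*}
0\to\bigoplus_{i=0}^{m-1}R\big(-(m-i)a-(i+1)b\big)\\
\to\bigoplus_{i=0}^{m}R\big(-(m-i)a-ib\big)\to I_W^m\to0;
\end{multline*}
see \cite{GV1}.

\begin{theorem}\label{equal}
In Convention \ref{conv}, let $Y\subseteq\pr^2$ be general and let $W$
have type $(a,a)$. Then for all $d\ge0$,
\[H_{mX}(d)=H_{mW}(d)-
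\left(y\binom{m+1}{2}-mN\big((m+1)a-3-d\big)\right)_+.\]
\end{theorem}

\begin{proof}
All the $e_i$ equal $e=(m+1)a-3-d$. Assign the vector of Lemma
\ref{basis} to $\lceil y/2\rceil$ of the points, and its reverse to the
others. The totals $L_i=\sum_Pr_i^P$ differ by at most one, and their sum
is $y\binom{m+1}{2}$. Lemmas \ref{frames} and \ref{degen} give
\[\rk\Phi_d\ge\sum_i\min\{N(e),L_i\}
=\min\left\{mN(e),\ y\binom{m+1}{2}\right\}.\]
So $\Phi_d$ has maximal rank, and Theorem \ref{corank} applies.
\end{proof}

\begin{theorem}\label{unequal}
In Convention \ref{conv}, let $Y\subseteq\pr^2$ be general and let $W$
have type $(a,b)$ with $2(b-a)^2\ge y$. Then for all $d\ge0$,
\[H_{mX}(d)=H_{mW}(d)-\sum_{i=0}^{m-1}\big(y(i+1)-N(e_i)\big)_+.\]
\end{theorem}

\begin{proof}
Assigning $(1,2,\ldots,m)$ to every point gives
\begin{equation}\label{lower}
\rk\Phi_d\ge\sum_i\min\{N(e_i),\,y(i+1)\}.
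\end{equation}
If $N(e_i)\ge y(i+1)$, then $e_i+2\ge\sqrt{2y}$, and so
\[N(e_i+b-a)-N(e_i)\ge(b-a)(e_i+2)\ge y.\]
Hence there is an $i_0\in\{0,\ldots,m\}$ such that $N(e_i)\ge y(i+1)$
exactly when $i\ge i_0$.

The $\eta_i$ with $i\ge i_0$ generate the submodule
$\Omega'\subseteq\Omega$ spanned by the monomials divisible by $f^{i_0}$.
It has dimension $\sum_{i\ge i_0}(i+1)$. Therefore
\[\rk\Phi_d\le\sum_{i<i_0}N(e_i)+y\dim_k\Omega',\]
and \eqref{lower} is an equality. Theorem \ref{corank} finishes the
proof.
\end{proof}

\begin{remark}
For $y=1$, the hypothesis of Convention \ref{conv} says that $a\ge m-1$.
For $y$ general points it holds whenever $a\ge(m+1)\lceil\sqrt
y\,\rceil-2$. To see this, specialize $Y$ into a complete intersection of
two curves of degree $\lceil\sqrt y\,\rceil$ and use the resolution
above.
\end{remark}

For $Y=\{P\}$, put $Z_1=mX+P$. In the notation of \cite{GMV}, the
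separator degree at the lowest level is $\deg_{Z_1}(P)$. It is the least
degree of a curve that has multiplicity at least $m$ along $X$ and
misses $P$.

\begin{corollary}\label{sep}
Let $W\subseteq\pr^2$ be a general complete intersection of type $(a,b)$
through $P$, with $a\le b$ and $2\le m\le a+1$. Let $j$ be the largest
integer such that
\[j(j+1)\le m\ \text{ if } a=b,\qquad j(j+1)\le2m-2\ \text{ if } a<b.\]
Then $\deg_{Z_1}(P)=a+mb-2-j$.
\end{corollary}

\begin{proof}
Put $e=e_{m-1}=a+mb-3-d$. By Theorem \ref{corank}, we must decide when
$\delta_P$ lies in the image of $\Phi_d$.

Suppose that $a=b$. If $N(e)>m/2$, then $\Phi_d$ is surjective by Theorem
\ref{equal}. If $N(e)\le m/2$, the limit map in the proof of Lemma
\ref{degen} is injective, with image spanned by the $v^p\eta_i$ with
$p<N(e)$. By Lemma \ref{basis}, $\delta_P$ is a multiple of a basis
element outside this list. The rescaling preserves the line $k\delta_P$.
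So for a general frame, $\Phi_d$ is injective modulo $k\delta_P$, and its
image misses $\delta_P$.

Suppose that $a<b$. If $N(e)\ge m$, then $i_0<m$ in the proof of Theorem
\ref{unequal}. Equality in the upper bound there forces the image to
contain $\Omega'$, and hence $\delta_P$. If $N(e)\le m-1$, then
$N(e_i)\le i$ for all $i$, and the preceding argument applies with $v=g$
and $\delta_P=g^{m-1}\eta_{m-1}$.

In both cases the image misses $\delta_P$ exactly when $e\le j-1$.
\end{proof}

\begin{example}
For type $(3,7)$ with $y=1$ and $m=2$, Theorem \ref{unequal} gives
$H_{2X}(d)=50,53,56,59,60$ for $d=10,\ldots,14$. These agree with the
values found for a grid in \cite[Section 5]{GMV}.

For type $(6,6)$ with $y=1$ and $m=6$, Theorem \ref{equal} gives
\[\begin{array}{c|cccc}
d&\le37&38&39&\ge40\\ \hline
H_{6W}(d)-H_{6X}(d)&0&3&15&21
\end{array}\]
and $\deg_{Z_1}(P)=38$. By \cite{GMV}, the separators at the top level
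all have degree $40$.
\end{example}

\section{Double points in $\pr^n$}

When $m=2$, no hypothesis on the position of $Y$ is needed. We use Rado's
theorem \cite{Ra} in the following form (see \cite{Lo}). If $L_P$, for
$P\in Y$, are subspaces of a finite dimensional vector space, and
$\psi_P\in L_P$ are general, then the span of the $\psi_P$ has dimension
\begin{equation}\label{rado}
\min_{S\subseteq Y}\Big\{|Y\setminus S|+\dim_k\sum_{P\in S}L_P\Big\}.
\end{equation}
From now on, $e_i=a_i+a_1+\cdots+a_n-n-1-d$ for $1\le i\le n$.

\begin{theorem}\label{double}
In Convention \ref{conv}, let $m=2$. Then for all $d\ge0$,
\[H_{2X}(d)=H_{2W}(d)-(n+1)y+\sum_{i=1}^nH_Y(e_i)+\rho,\]
where
\[\rho=\min_{S\subseteq Y}\Big\{y-|S|+
\sum_{i=1}^n\big(H_{Y+S}(e_i)-H_Y(e_i)\big)\Big\}.\]
\end{theorem}

\begin{proof}
The $\eta_{P,\beta}$ are now the tangent vectors
$\partial_{P,i}=\partial/\partial f_i$ at $P$. By Lemma \ref{frames},
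they are general, independently for all $P$ and $i$. The Leibniz rule
gives
\[\sum_ih_i\cdot\partial_{P,i}
=\sum_ih_i(P)\,\partial_{P,i}+\Big(\sum_i\partial_{P,i}h_i\Big)\delta_P.\]
Modulo the $\delta_P$, the map $\Phi_d$ thus has rank $\sum_iH_Y(e_i)$
and kernel $U=\bigoplus_i(I_Y)_{e_i}$.

On $U$, the map is given by the functionals
$\psi_P(h_1,\ldots,h_n)=\sum_i\partial_{P,i}h_i$. Each $\psi_P$ is a
general element of the image $L_P$ of $(T_P\pr^n)^n$ in $U^*$. The common
kernel of the $L_P$ with $P\in S$ is $\bigoplus_i(I_{Y+S})_{e_i}$. By
\eqref{rado}, the restriction of $\Phi_d$ to $U$ has rank $\rho$. Now
apply Theorem \ref{corank}.
\end{proof}

\begin{corollary}
If $Y\subseteq\pr^n$ is general in Theorem \ref{double}, then
\[H_{2W}(d)-H_{2X}(d)=\sum_{i=1}^n\big(y-N(e_i)\big)_+
+\Big(y-\sum_{i=1}^n\big(N(e_i)-y\big)_+\Big)_+.\]
\end{corollary}

\begin{proof}
We have $H_Y(e)=\min\{N(e),y\}$, and Lemma \ref{wronski} gives
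$H_{Y+S}(e)\ge\min\{N(e),y+|S|\}$. Hence
$\rho\ge\min\{y,\sum_i(N(e_i)-y)_+\}$. The opposite inequality holds
because $\rho$ is the rank of a map $U\to k^y$.
\end{proof}

\section{Application: the maximal Hilbert function of double points}

We return to $\pr^2$. Let $V(h)$ be the variety of reduced sets with
Hilbert function $h$. Write $\alpha(h)$ for the least degree of a curve
through such a set, and $\sigma(h)$ for the least $j\ge0$ with
$\Delta h(j)=0$. We say that $h$ has {\it decreasing type} if $\Delta h$
decreases strictly from its first drop until it reaches zero. We need the
following known facts.
\begin{enumerate}
\item $V(h)$ is smooth and irreducible \cite{Go}. Its dimension is at
least the number of points, since the points of a linear configuration
move freely along their lines \cite[Section 2]{GMS}.
\item If $Y\in V(h)$, then $2Y$ imposes independent conditions in degree
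$2\sigma(h)-1$ \cite[Section 2]{GMS}.
\item If $X\sqcup Y=W$ is a complete intersection of type $(a,b)$, then
$\Delta H_X(j)=\Delta H_W(j)-\Delta H_Y(a+b-2-j)$ \cite{DGO}.
\item A function of decreasing type is the Hilbert function of the
general plane section of an integral space curve \cite{GP}.
\end{enumerate}
By (1) and (4), if $h$ has decreasing type, then the \'etale cover
$\{(Y,P):P\in Y\}$ of $V(h)$ has transitive monodromy, and so it is
irreducible.

The following lemma is a version of Terracini's classical argument.

\begin{lemma}\label{terr}
Let $h'$ have decreasing type, and let $Y\in V(h')$ be general, with $y$
points. Put
\[q(e)=N(e)-h'(e)-N\big(e-2\alpha(h')\big).\]
Then $H_{2Y}(e)-H_Y(e)\le q(e)$, with equality unless
$H_{2Y}(e)-H_Y(e)\ge y$.
\end{lemma}

\begin{proof}
The space $(I_{2Y})_e$ contains the multiples of the square of a curve of
degree $\alpha(h')$ through $Y$. This proves the inequality, and gives
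equality if $(I_{2Y})_e=0$.

Otherwise, the pairs $(Y,F)$ with $F\in(I_{2Y})_e$ form a nonzero vector
bundle $K$ over a dense open subset of $V(h')$. By irreducibility of the
cover, a general $F$ has an isolated singularity either at no point of
$Y$ or at all of them.

In the first case, $Y$ lies on the multiple components of $F$. By
Bertini's theorem these are fixed components. So there is a curve $C$
through $Y$ whose square divides every element of $(I_{2Y})_e$. Since
$\deg C\ge\alpha(h')$, equality holds.

In the second case, the projection $K\to R_e$ is generically finite onto
its image, so its differential is injective at a general point.
Differentiating $F(P)=0$, and using $dF(P)=0$, shows that the image of
the differential lies in $(I_Y)_e$. Hence
\[\dim_k(I_Y)_e\ge\dim V(h')+\dim_k(I_{2Y})_e
\ge y+\dim_k(I_{2Y})_e.\qedhere\]
\end{proof}

\begin{theorem}\label{hmax}
Let $h'$, $y$, and $q$ be as in Lemma \ref{terr}, and let
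$b\ge a\ge2\sigma(h')-1$. Let $W$ be a complete intersection of type
$(a,b)$, and define $h$ by
\[\Delta h(j)=\Delta H_W(j)-\Delta h'(a+b-2-j).\]
Put $e_1=2a+b-3-d$ and $e_2=a+2b-3-d$. Then for all $d\ge0$,
\[h^{\max}(d)=H_{2W}(d)-3y+h'(e_1)+h'(e_2)+\min\{y,\ q(e_1)+q(e_2)\}.\]
\end{theorem}

\begin{proof}
Consider the triples $(Y,f,g)$ in which $Y\in V(h')$ and $f,g\in I_Y$
define a reduced complete intersection of type $(a,b)$. They form an
irreducible family, which is nonempty by (2) and Lemma \ref{frames}. By
(3), their residual sets are exactly the members of $V(h)$ that lie in
such a complete intersection, and these form an open subset of $V(h)$.
By (1) and semicontinuity, $h^{\max}=H_{2X}$ for the residual $X$ of a
general triple. It remains to compute $\rho$ in Theorem \ref{double}.

The function of $S$ minimized in \eqref{rado} is submodular, so it has a
unique smallest minimizer. For general $Y$ this subset is invariant under
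monodromy, and so it is $\emptyset$ or $Y$. Thus
\[\rho=\min\Big\{y,\ \sum_{i=1}^2\big(H_{2Y}(e_i)-H_Y(e_i)\big)\Big\}.\]
By Lemma \ref{terr}, this equals $\min\{y,q(e_1)+q(e_2)\}$.
\end{proof}

\begin{example}
Take $\Delta h'=(1,2,2)$ and $(a,b)=(5,9)$. Then
\[\Delta h=(1,2,3,4,5,5,5,5,5,4,1),\]
so the support has $40$ points. Theorem \ref{hmax} gives
\[\begin{array}{c|cccc}
d&14&15&16&17\\ \hline
H_{2W}(d)&104&112&119&125\\
h^{\max}(d)&104&110&115&120
\end{array}\]
In lower degrees the two functions agree, and in higher degrees
$h^{\max}(d)=120$.
\end{example}

\end{document}
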